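\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\four}{\mathbf{4}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\RO}{\mathsf{RO}}
\newcommand{\Con}{\mathrm{PropCon}}
\newcommand{\Seq}{\mathrm{Seq}}

\title{Uniqueness and Minimality of Choice-Free Stone Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

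\begin{document}

\begin{abstract}
Bezhanishvili and Holliday proved in ZF that the category of Boolean algebras is dually equivalent to a category of spectral spaces. Their dual $UV(\A)$ of an algebra $\A$ has all proper filters as points, where Stone's has only the ultrafilters. In this paper, we strengthen their existence theorem with uniqueness and minimality theorems. We first classify in ZF the functorial representations of Boolean algebras by bases of regular open sets in compact $T_0$ spaces. If the Boolean Prime Ideal Theorem fails, there is exactly one, namely $UV$. If it holds, they form a chain of type $\omega+1$ running from Stone's representation to $UV$. We then drop all assumptions on the dual objects and consider arbitrary faithful contravariant functors from Boolean algebras to sets. We prove that $UV$ embeds in every such functor, naturally on any given set of algebras, if and only if a certain coloring principle for free group actions holds, and we construct a model of $\mathrm{ZF}+\mathrm{DC}$ satisfying that principle. Hence no concrete duality obtainable in $\mathrm{ZF}+\mathrm{DC}$ can be proved to use fewer points than $UV$ at even one algebra. In particular, the optimal size of a choice-free dual of the algebra with $n$ atoms is $2^n-1$. We obtain a corresponding optimal bound for distributive lattices.
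\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Intro}

Stone's duality \cite{Stone} for Boolean algebras (BAs) depends on the Boolean Prime Ideal Theorem (BPI), since the points of a Stone space are ultrafilters. Bezhanishvili and Holliday \cite{BH} removed this dependence by admitting more points. Their dual $UV(\A)$ of a BA $\A$ consists of all proper filters of $\A$, and they proved in ZF that $UV$ yields a dual equivalence between BAs and a category of spectral spaces. The increase in size is substantial. For the BA with $n$ atoms, the Stone space has $n$ points, while the UV-space has $2^n-1$. Their theorem leaves open whether all of these points are needed, or whether a more economical duality could also be established without choice.

In this paper, we show that all of them are needed. Our first result (Theorem \ref{CompactThm}) is a classification, proved in ZF, of the functorial representations of BAs by bases of regular open sets in compact $T_0$ spaces. Each is one of the functors $UV_1,UV_2,\dots,UV$, where $UV_n(\A)$ consists of the proper filters whose quotients have at most $n$ atoms and are finite. Each $UV_n$ is a representation if and only if BPI holds. Thus, the duality of \cite{BH} is the only one of its kind that does not imply BPI.

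One would like the same conclusion with no hypothesis on the spaces, on the maps, or on the way an algebra is recovered from its dual. All that then remains of a duality is a faithful contravariant functor from BAs to sets. At this level of generality, the failure of BPI is no longer enough: in the usual models in which choice fails, there is a representation strictly smaller than $UV$ (Proposition \ref{SVCProp}). We identify exactly what is needed. The functor $UV$ embeds in every faithful functor, naturally on any given set of algebras, if and only if the following principle holds (Theorem \ref{MinThm}):
\begin{quote}
(MO) For every group $\Gamma$ and set $S$, there is a set $T$ with a free action of $\Gamma$ such that every function from $T$ to $S$ is constant on some orbit.
\end{quote}
We then construct a model of ZF in which MO holds (Theorem \ref{ModelThm}). It follows that no choice-free duality with a concrete category can be proved to have fewer points than $UV$ at any algebra (Corollary \ref{ProvCor}). A statement about provability is the most one can ask for here, because Stone duality is smaller whenever BPI holds.

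Our base theory is ZF, and further assumptions are displayed where they are used. The model satisfies the axiom of dependent choice (DC), and it can be made to satisfy $\mathrm{DC}_\kappa$ for a prescribed $\kappa$. So the minimality of $UV$ persists in $\mathrm{ZF}+\mathrm{DC}$, the strongest setting that \cite{BH} allows for its applications. No large cardinals are used.

The paper is organized as follows. Section \ref{Background} reviews earlier work and fixes notation. Section \ref{RepSection} introduces representations, Section \ref{CompactSection} classifies the compact ones, and Section \ref{SVCSection} shows that compactness is needed in the classification. Section \ref{ConcreteSection} proves the equivalence of minimality with MO, and Section \ref{ModelSection} builds the model. Section \ref{AppSection} derives the lower bounds for BAs and distributive lattices and shows that ``on any given set of algebras'' cannot be strengthened to ``on all algebras at once.'' Section \ref{Conclusion} concludes.

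\section{Background}\label{Background}

For a BA $\A$, let $UV(\A)$ be the set of proper filters of $\A$, topologized by the base of sets $\widehat{a}=\{F\mid a\in F\}$ for $a\in\A$. For a homomorphism $h\colon\A\to\B$, define $h_+\colon UV(\B)\to UV(\A)$ by $h_+(G)=h^{-1}[G]$. We write $\RO(X)$ for the BA of regular open sets of a space $X$, in which binary meet is intersection.

\begin{theorem}[Bezhanishvili and Holliday {\cite[3.12, 3.13, \S~4, 6.7]{BH}}]\label{BHThm}$\,$
\begin{enumerate}
\item $UV(\A)$ is a spectral space, in particular compact and $T_0$.
\item The map $a\mapsto\widehat{a}$ is a Boolean embedding of $\A$ into $\RO(UV(\A))$, whose range consists of the compact regular open sets. Moreover, $h_+^{-1}[\widehat{a}]=\widehat{h(a)}$.
\item The functor $UV$ is a dual equivalence between BAs and the category of UV-spaces with UV-maps.
\end{enumerate}
\end{theorem}

Spaces of filters also give choice-free dualities for other algebras. Moshier and Jipsen \cite{MJ} used them for lattices, and after \cite{BH} they were used for ortholattices \cite{MY}, de Vries algebras \cite{Massas}, Heyting algebras \cite{Hartonas}, and cylindric implication algebras \cite{McDonald}. These are existence results. We know of no earlier uniqueness or minimality theorem for such dualities.

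The closest lower bounds that we know come from constraint satisfaction. Rorabaugh, Tardif, and Wehlau \cite{RTW} proved in ZF the compactness principle for each finite structure of width one, and Tardif \cite{Tardif} and Li, Shah, Snodgrass, Thornton, and Zhou \cite{LSSTZ} showed that ZF proves it for no other finite structure. Width one is characterized using the nonempty subsets of a finite set, which are the points of $UV$ at a finite BA. So the part of our lower bound that concerns finite algebras is close in spirit to their results. Our theorems concern all algebras, well-orderable or not, and functors with arbitrary values.

There are also precedents for our model. Blass \cite{Blass79} used an inner model of an Easton extension to eliminate all nontrivial injective abelian groups, and in \cite{Blass83} he measured failures of choice by torsors, which are the orbits in MO. Karagila \cite{Karagila} gave a general framework for iterating failures of choice through the ordinals. As in these constructions, we add counterexamples to choice at arbitrarily high ranks. As in the Jech--Sochor method \cite[Ch.~6]{JechAC}, we use sets of Cohen sets in place of atoms. What we must arrange in addition is that each stage carries an action of a group generated by the earlier stages.

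Classes are definable with parameters, so an assertion about all functors is a scheme. An algebra is \textit{nontrivial} if $0\neq1$. We take BPI in the form: every nontrivial BA has an ultrafilter. Distributive lattices (DLs) are bounded, and their homomorphisms preserve the bounds.

\begin{notation} Let $\A$ be a BA.
\begin{enumerate}
\item $-a$ is the complement of $a$, and $\up a$ is the filter generated by $a$.
\item $q_F\colon\A\to\A/F$ is the quotient map of a filter $F$. We identify $\A/\{1\}$ with $\A$.
\item $\B_n$ is the finite BA with $n$ atoms, $\two=\B_1$, and $\four=\{0,\x,-\x,1\}$ is the free BA on one generator $\x$.
\item For $a\in\A$, $f_a\colon\four\to\A$ is the homomorphism with $f_a(\x)=a$.
\end{enumerate}
\end{notation}

We will use repeatedly that if $h\colon\A\to\B$ and $F=h_+(G)$, then there is a unique embedding $j\colon\A/F\to\B/G$ with $j\circ q_F=q_G\circ h$. We also need the familiar process of amalgamation along a tree. We include the proof to show that it uses no choice.

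\begin{lemma}\label{ForestLem} Let $\mathcal{V}$ be the variety of BAs or of DLs. Suppose that each vertex $v$ of a forest carries a nontrivial $\D_v\in\mathcal{V}$, and that each edge $e$ is oriented, say from $v$ to $v'$, and carries an embedding $j_e\colon\D_v\to\D_{v'}$. Then there are a nontrivial $\C\in\mathcal{V}$ and homomorphisms $i_v\colon\D_v\to\C$ such that $i_v=i_{v'}\circ j_e$ for every edge $e$ from $v$ to $v'$.
\end{lemma}

\begin{proof} Present $\C$ by generators $[v,d]$ for $d\in\D_v$, with relations saying that each map $i_v\colon d\mapsto[v,d]$ preserves the operations, and relations $[v,d]=[v',j_e(d)]$. If $\C$ is trivial, then $0=1$ follows from a finite set $R$ of these relations. For each vertex $v$ mentioned in $R$, let $\D'_v$ be the subalgebra generated by the elements of $\D_v$ mentioned in $R$. It is finite. For each edge $e$ from $v$ to $v'$ used in $R$, let $\D'_e\subseteq\D'_v$ be generated by the $d$ for which $[v,d]=[v',j_e(d)]$ belongs to $R$. Then $j_e$ embeds $\D'_e$ in $\D'_{v'}$.

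A nontrivial finite member of $\mathcal{V}$ has a homomorphism to $\two$, and any homomorphism to $\two$ defined on one of its subalgebras extends to it. Hence, working outward from one vertex in each component of the finite forest at hand, we find homomorphisms $w_v\colon\D'_v\to\two$ with $w_v=w_{v'}\circ j_e$ on $\D'_e$. The assignment $[v,d]\mapsto w_v(d)$ satisfies $R$ in $\two$, a contradiction.
\end{proof}

\section{Representations of BAs by regular open sets}\label{RepSection}

We begin by isolating what the representations of \cite{Stone} and \cite{BH} have in common.

\begin{definition}\label{RepDef} A \textit{representation} is a contravariant functor $X$ from BAs to topological spaces, together with a Boolean embedding $a\mapsto[a]$ of each $\A$ into $\RO(X(\A))$, such that $X(h)^{-1}([a])=[h(a)]$ for all $h\colon\A\to\B$ and $a\in\A$. It is:
\begin{enumerate}
\item \textit{compact} if every $X(\A)$ is compact;
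\item \textit{reduced} if every $X(\A)$ is $T_0$ and has $\{[a]\mid a\in\A\}$ as a base.
\end{enumerate}
Two representations are \textit{isomorphic} if there is a natural homeomorphism between them matching the sets $[a]$.
\end{definition}

By Theorem \ref{BHThm}, $UV$ is a compact reduced representation. Under BPI, so is Stone's.

\begin{definition} A \textit{dense subfunctor} $Z$ of $UV$ assigns to each BA $\A$ a subspace $Z(\A)$ of $UV(\A)$, nonempty if $\A$ is nontrivial, such that $h_+[Z(\B)]\subseteq Z(\A)$ for all $h\colon\A\to\B$.
\end{definition}

\begin{prop}\label{SubProp}$\,$
\begin{enumerate}
\item Each dense subfunctor $Z$ is a reduced representation, with $[a]=\widehat{a}\cap Z(\A)$.
\item For any representation $X$, the maps $\epsilon_\A\colon x\mapsto\{a\in\A\mid x\in[a]\}$ form a natural family of continuous maps $X(\A)\to UV(\A)$, whose images form a dense subfunctor. If $X$ is reduced, then $\epsilon$ is an isomorphism onto this subfunctor.
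\end{enumerate}
\end{prop}

\begin{proof} For part 1, if $a\neq0$, then $Z(\A/\up a)$ has an element, and its preimage in $\A$ belongs to $\widehat{a}\cap Z(\A)$. So $Z(\A)$ is dense in $UV(\A)$. Intersecting with a dense subspace is an isomorphism of regular open algebras, and the rest follows from Theorem \ref{BHThm}.

For part 2, $\epsilon_\A(x)$ is a proper filter because $[0]=\varnothing$, $[1]=X(\A)$, and $[a\wedge b]=[a]\cap[b]$. Continuity follows from $\epsilon_\A^{-1}[\widehat{a}]=[a]$, and naturality from $X(h)^{-1}([a])=[h(a)]$. If $\A$ is nontrivial, then $[1]\neq[0]$, so $X(\A)\neq\varnothing$. If $X$ is reduced, the sets $[a]$ separate points, so $\epsilon_\A$ is injective. It also carries each basic open $[a]$ onto the trace of $\widehat{a}$ on the image.
\end{proof}

\begin{remark} Each dense subfunctor $Z$ gives a dual equivalence. The dual objects are the spaces $Z(\A)$ with their distinguished bases, and the morphisms are the maps whose inverse image operation is a Boolean homomorphism between these bases. Indeed, if $f\colon Z(\B)\to Z(\A)$ induces $h$ in this way, then $a\in f(G)$ iff $h(a)\in G$, so $f$ is the restriction of $h_+$.
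\end{remark}

Given contravariant functors $X,Y$ and a collection $\mathcal{S}$ of algebras, a family of maps $\theta_\A\colon Y(\A)\to X(\A)$ for $\A\in\mathcal{S}$ is \textit{natural on $\mathcal{S}$} if $X(h)\circ\theta_\B=\theta_\A\circ Y(h)$ for every homomorphism $h\colon\A\to\B$ between members of $\mathcal{S}$. Such families out of $UV$ are controlled by their behavior at $\four$.

\begin{lemma}\label{RigidLem} Let $X$ be a contravariant functor from BAs to sets, let $\two,\four\in\mathcal{S}$, and let $\theta_\A\colon UV(\A)\to X(\A)$ be natural on $\mathcal{S}$.
\begin{enumerate}
\item If $\theta_\four(\up\x)\neq\theta_\four(\up{-\x})$, then every $\theta_\A$ is injective.
\item If $X=UV$, then every $\theta_\A$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof} The points of $UV(\four)$ are $\up\x$, $\up{-\x}$, and $\{1\}$. If $w$ is the nontrivial automorphism of $\four$, then $w_+$ exchanges the first two and fixes the third. Also, for $F\in UV(\A)$,
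\begin{equation}\label{TestEq} a\in F\quad\mbox{iff}\quad(f_a)_+(F)=\up\x.\end{equation}

For part 1, if $\theta_\four(\{1\})$ were equal to one of $\theta_\four(\up\x)$ and $\theta_\four(\up{-\x})$, then applying $X(w)$ would make it equal to the other as well. So $\theta_\four$ is injective. If $\theta_\A(F)=\theta_\A(G)$, then applying $X(f_a)$ gives $(f_a)_+(F)=(f_a)_+(G)$ for every $a$. Hence $F=G$ by (\ref{TestEq}).

For part 2, $\up\x$ and $\up{-\x}$ are preimages of the only point of $UV(\two)$, so $\theta_\four$ fixes them. The point $\theta_\four(\{1\})$ is fixed by $w_+$, so it is $\{1\}$. Thus $(f_a)_+(\theta_\A(F))=(f_a)_+(F)$ for every $a$, and (\ref{TestEq}) gives $\theta_\A(F)=F$.
\end{proof}

\section{Characterization of compact representations}\label{CompactSection}

Between Stone's representation and $UV$ lies the following chain of candidates.

\begin{definition} For $n\geq1$, let $UV_n(\A)=\{F\in UV(\A)\mid\A/F\mbox{ has at most }2^n\mbox{ elements}\}$.
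\end{definition}

Thus $UV_1(\A)$ is the space of ultrafilters. To show that there are no other candidates, we need to lift partitions from quotients. By a \textit{partition} we mean a finite list of pairwise disjoint elements with join $1$.

\begin{lemma}\label{PartLem} Let $G\in UV(\C)$ and $k\geq1$. If $\C/G$ has at least $2^k$ elements, then there is a partition $e_1,\dots,e_k$ in $\C$ with $-e_i\notin G$ for all $i$.
\end{lemma}

\begin{proof} Any $2^k$ elements of $\C/G$ generate a finite subalgebra with at least $k$ atoms. So $\C/G$ has a partition $q_G(c_1),\dots,q_G(c_k)$ into nonzero elements. Let $e_i=c_i\wedge-(c_1\vee\dots\vee c_{i-1})$ for $i<k$, and let $e_k=-(c_1\vee\dots\vee c_{k-1})$. These form a partition, and $q_G(e_i)=q_G(c_i)\neq0$.
\end{proof}

\begin{theorem}\label{CompactThm}$\,$
\begin{enumerate}
\item Every compact reduced representation is isomorphic to $UV$ or to some $UV_n$.
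\item For each $n\geq1$, $UV_n$ is a dense subfunctor iff BPI holds, in which case it is compact.
\end{enumerate}
\end{theorem}

\begin{proof} For part 1, by Proposition \ref{SubProp} it suffices to consider a dense subfunctor $Z$ with every $Z(\A)$ compact. Let $I=\{k\geq1\mid\{1\}\in Z(\B_k)\}$. Then $1\in I$, and $I$ is an initial segment because $\B_k$ embeds in $\B_{k+1}$.

Suppose first that $I=\{1,\dots,n\}$. If $F\in UV_n(\A)$, then $\A/F\cong\B_k$ for some $k\in I$, so $F$ is a preimage of $\{1\}\in Z(\B_k)$ and belongs to $Z(\A)$. Conversely, suppose $F\in Z(\A)\setminus UV_n(\A)$. Lemma \ref{PartLem} gives a partition $e_1,\dots,e_{n+1}$ with $-e_i\notin F$ for all $i$. Let $h\colon\B_{n+1}\to\A$ send the atoms to the $e_i$. Every element other than $1$ is sent below some $-e_i$, so $h_+(F)=\{1\}$. This puts $n+1$ in $I$, a contradiction. Hence $Z=UV_n$.

Now suppose that $I$ is infinite. Let $\A$ be nontrivial and $b_1,\dots,b_m\in\A\setminus\{1\}$, with $m\geq1$. We claim that some $F\in Z(\A)$ contains none of the $b_i$. We first find a BA $\C$, a filter $G\in Z(\C)$, and homomorphisms $g_i\colon\A\to\C$ such that
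\begin{equation}\label{CEq}\C/G\mbox{ has at least }2^m\mbox{ elements}\quad\mbox{and}\quad g_i(b_i)=0\mbox{ for }i=1,\dots,m.\end{equation}
If BPI holds, take $\C=\B_m$ and $G=\{1\}$, and let $g_i$ be the two-valued homomorphism given by an ultrafilter containing $-b_i$. If BPI fails, let $\A^*$ be a nontrivial BA with no ultrafilter. By Lemma \ref{ForestLem}, applied to a forest without edges, there is a nontrivial $\C$ that receives homomorphisms from $\A^*$ and from each $\A/\up{-b_i}$. The latter give the $g_i$. Take any $G\in Z(\C)$. Then $\C/G$ is infinite, for otherwise it would have a homomorphism to $\two$, and so would $\A^*$.

Given (\ref{CEq}), take a partition $e_1,\dots,e_m$ in $\C$ as in Lemma \ref{PartLem}, and define a homomorphism $h\colon\A\to\C$ by
\[h(a)=(e_1\wedge g_1(a))\vee\dots\vee(e_m\wedge g_m(a)).\]
Then $h(b_i)\leq-e_i$, so $h(b_i)\notin G$. Thus $F=h_+(G)$ proves the claim.

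By the claim, no finitely many of the sets $\widehat{b}$ with $b\neq1$ cover $Z(\A)$. By compactness, all of them together do not cover $Z(\A)$, which means that $\{1\}\in Z(\A)$. This holds for every nontrivial $\A$. Since any proper filter $F$ is the preimage of $\{1\}$ under $q_F$, we conclude that $Z=UV$.

For part 2, $UV_n$ is closed under the maps $h_+$, since $\A/h_+(G)$ embeds in $\B/G$. A nontrivial BA has a nontrivial quotient with at most $2^n$ elements iff it has an ultrafilter, which gives the equivalence. Under BPI, the Stone space $UV_1(\A)$ is compact, and hence so is its $n$th power. The map $(U_1,\dots,U_n)\mapsto U_1\cap\dots\cap U_n$ from this power onto $UV_n(\A)$ is continuous, so $UV_n(\A)$ is compact.
\end{proof}

\begin{cor}\label{UniqueCor} The following are equivalent:
\begin{enumerate}
\item BPI fails;
\item in every compact representation, each $\epsilon_\A\colon X(\A)\to UV(\A)$ is surjective;
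\item every compact reduced representation is isomorphic to $UV$.
\end{enumerate}
\end{cor}

\begin{proof} 1 $\Rightarrow$ 2. The image of $\epsilon$ is a compact dense subfunctor, and the proof of Theorem \ref{CompactThm} shows that it is $UV$.

2 $\Rightarrow$ 3. This follows from Proposition \ref{SubProp}.2.

3 $\Rightarrow$ 1. Under BPI, $UV_1$ is a compact reduced representation with only two points at $\four$.
\end{proof}

Since the isomorphism in part 3 is natural, it determines the dual maps as well as the dual spaces. Without BPI, they must be exactly the UV-spaces and UV-maps of \cite{BH}.

\section{Smaller representations from small violations of choice}\label{SVCSection}

Blass's axiom of \textit{small violations of choice} (SVC) says that there is a set $S$ such that every set is a surjective image of $\alpha\times S$ for some ordinal $\alpha$. It holds in the ordinary symmetric extensions of models of ZFC \cite{Blass79}, including Cohen's second model, in which BPI fails. The next result therefore shows that compactness cannot be omitted from Corollary \ref{UniqueCor}.

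\begin{prop}\label{SVCProp} Assuming SVC, there is a dense subfunctor of $UV$ other than $UV$.
\end{prop}

\begin{proof} Let $S$ witness SVC, and let $\C$ be the regular open algebra of the forcing $S^{<\omega}$, which adds a surjection from $\omega$ onto $S$. Let $Z(\A)=\{F\in UV(\A)\mid\A/F\mbox{ embeds in }\C\}$. This is closed under the maps $h_+$.

Given a nontrivial $\A$, fix a surjection $\alpha\times S\to\A$. Together with the generic surjection, it defines a well-ordering of $\A$ in the extension. Going through $\A$ in this order, and accepting each element that keeps all finite meets of accepted elements nonzero, defines an ultrafilter $U$ of $\A$ in the extension. The map sending $a$ to the Boolean value of ``$a\in U$'' is a homomorphism $\A\to\C$, and the preimage of $\{1\}$ belongs to $Z(\A)$. So $Z$ is a dense subfunctor.

Finally, if $\A$ is freely generated by an ordinal that does not inject into $\C$, then $\{1\}\notin Z(\A)$.
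\end{proof}

Thus, a model in which $UV$ is minimal must violate SVC. This is why the construction in Section \ref{ModelSection} uses a proper class of stages.

\section{Concrete duals and monochromatic orbits}\label{ConcreteSection}

We now discard the topology altogether.

\begin{definition} A \textit{concrete dual} of a variety $\mathcal{V}$ is a faithful contravariant functor from $\mathcal{V}$ to sets.
\end{definition}

A dual equivalence with any category of structured sets and functions gives a concrete dual, by passing to underlying sets. So does every representation, since $X(h)$ determines $[h(a)]$ and hence $h(a)$. The points of a concrete dual need not be filters. Under BPI, for example, one could use finitely additive probability measures.

Recall the \textit{monochromatic orbit principle} MO from Section \ref{Intro}. We write group actions on the right.

\begin{theorem}\label{MinThm} The following are equivalent:
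\begin{enumerate}
\item MO;
\item for every concrete dual $X$ of BAs and every set $\mathcal{S}$ of BAs, there is a family of injections $UV(\A)\to X(\A)$ that is natural on $\mathcal{S}$.
\end{enumerate}
\end{theorem}

More exactly, MO implies each instance of the scheme in part 2, and a single instance, with parameters, implies MO. We treat the two directions in turn.

\subsection{From orbits to points}

With a view to Section \ref{DLSection}, let $\mathcal{V}$ be the variety of BAs or of DLs. Let $\E$ be its free algebra on one generator $\x$, and again write $f_a\colon\E\to\A$ for the homomorphism with $f_a(\x)=a$. Let $\Con(\A)$ be the set of congruences of $\A$ with nontrivial quotient. This is a contravariant functor under inverse images. For $i=0,1$, let $\rho_i\in\Con(\E)$ be the kernel of $f_i\colon\E\to\two$. For BAs, $\Con$ is naturally isomorphic to $UV$, with $\rho_0$ and $\rho_1$ corresponding to $\up{-\x}$ and $\up\x$.

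\begin{lemma}\label{KeyLem} Assume MO. Let $X$ be a concrete dual of $\mathcal{V}$, and let $\mathcal{S}\subseteq\mathcal{V}$ be a set containing $\E$. Then there is a family $\theta_\A\colon\Con(\A)\to X(\A)$, natural on $\mathcal{S}$, with $\theta_\E(\rho_0)\neq\theta_\E(\rho_1)$.
\end{lemma}

\begin{proof} Let $\mathcal{Q}=\{\A/\rho\mid\A\in\mathcal{S},\ \rho\in\Con(\A)\}$. Let $J$ be the set of embeddings $j\colon\D\to\D'$ between members of $\mathcal{Q}$, each taken with its domain and codomain. Apply MO to the free group $\Gamma$ on $J$ and the set $S=\prod_{\D\in\mathcal{Q}}X(\D)$, obtaining a free $\Gamma$-set $T$.

Form a graph with vertex set $T\times\mathcal{Q}$. For each $t\in T$ and each $j\colon\D\to\D'$ in $J$, it has one edge, from $(t,\D)$ to $(tj,\D')$, labeled $j$. A walk spells a word in the letters $j^{\pm1}$, according to the direction in which it crosses each edge. At any vertex, at most one outgoing edge and at most one incoming edge have a given label. So a walk that never immediately retraces an edge spells a reduced word. If such a walk were closed and of positive length, a nonidentity element of $\Gamma$ would fix a point of $T$. Hence the graph is a forest. By Lemma \ref{ForestLem}, there are a nontrivial $\C\in\mathcal{V}$ and homomorphisms $i_{t,\D}\colon\D\to\C$ with
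\[i_{t,\D}=i_{tj,\D'}\circ j\qquad\mbox{for all $t\in T$ and $j\colon\D\to\D'$ in $J$}.\]

The homomorphisms $f_0,f_1\colon\E\to\C$ are distinct. Since $X$ is faithful, there is an $x\in X(\C)$ with $X(f_0)(x)\neq X(f_1)(x)$. Define $c\colon T\to S$ by
\[c(t)=\big(X(i_{t,\D})(x)\big)_{\D\in\mathcal{Q}}.\]
By the choice of $T$, $c$ is constant on the orbit of some $t$, say with value $(z_\D)_{\D\in\mathcal{Q}}$. For $j\colon\D\to\D'$ in $J$, we then have
\begin{equation}\label{CohEq}X(j)(z_{\D'})=X(j)\big(X(i_{tj,\D'})(x)\big)=X(i_{t,\D})(x)=z_\D.\end{equation}

Define $\theta_\A(\rho)=X(q_\rho)(z_{\A/\rho})$, where $q_\rho$ is the quotient map. To check naturality, let $h\colon\A\to\B$ be a homomorphism between members of $\mathcal{S}$, let $\sigma\in\Con(\B)$, and let $\rho$ be the inverse image of $\sigma$. There is an embedding $j\colon\A/\rho\to\B/\sigma$ with $j\circ q_\rho=q_\sigma\circ h$. So by (\ref{CohEq}),
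\[X(h)(\theta_\B(\sigma))=X(q_\rho)\big(X(j)(z_{\B/\sigma})\big)=X(q_\rho)(z_{\A/\rho})=\theta_\A(\rho).\]
Finally, for $k=0,1$, the homomorphism $i_{t,\E/\rho_k}\circ q_{\rho_k}\colon\E\to\C$ sends $\x$ to $k$. Hence $\theta_\E(\rho_k)=X(f_k)(x)$, and these two points are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MinThm}, 1 $\Rightarrow$ 2] Add $\two$ and $\four$ to $\mathcal{S}$, and apply Lemmas \ref{KeyLem} and \ref{RigidLem}.1.
\end{proof}

\begin{cor}\label{MOCor} Assume MO. In every representation, compact or not, each $\epsilon_\A$ is surjective. Hence every reduced representation is isomorphic to $UV$.
\end{cor}

\begin{proof} Take $\theta$ from Theorem \ref{MinThm} for $\mathcal{S}=\{\two,\four,\A\}$. By Lemma \ref{RigidLem}.2, $\epsilon_\A\circ\theta_\A$ is the identity.
\end{proof}

\subsection{From points to orbits}

For the converse, we attach extra data to filters. Let $Y$ be a contravariant functor from the category of nontrivial BAs and \textit{embeddings} to nonempty sets. Define
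\[X_Y(\A)=\{(F,y)\mid F\in UV(\A),\ y\in Y(\A/F)\}.\]
For $h\colon\A\to\B$, let $X_Y(h)(G,y)=(h_+(G),Y(j)(y))$, where $j\colon\A/h_+(G)\to\B/G$ is the induced embedding.

\begin{lemma}\label{DecorLem} $X_Y$ is a concrete dual of BAs. If $\two,\four\in\mathcal{S}$ and $\theta_\A\colon UV(\A)\to X_Y(\A)$ is natural on $\mathcal{S}$, then $\theta$ determines elements $y_\B\in Y(\B)$, for the nontrivial $\B\in\mathcal{S}$, such that $Y(j)(y_{\B'})=y_\B$ for every embedding $j\colon\B\to\B'$ between them.
\end{lemma}

\begin{proof} Induced embeddings compose, so $X_Y$ is a functor. The first projection $X_Y\to UV$ is natural and surjective, and $UV$ is faithful, so $X_Y$ is faithful. By Lemma \ref{RigidLem}.2, the first coordinate of $\theta_\B(F)$ is $F$. Define $y_\B$ by $\theta_\B(\{1\})=(\{1\},y_\B)$. Since $j_+(\{1\})=\{1\}$ for an embedding $j$, the conclusion follows from naturality.
\end{proof}

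\begin{proof}[Proof of Theorem \ref{MinThm}, 2 $\Rightarrow$ 1] Suppose MO fails for $\Gamma$ and $S$. Let $\D$ be the free BA on the set $\Gamma$. For $\gamma\in\Gamma$, let $\tilde\gamma$ be the automorphism of $\D$ that extends left multiplication by $\gamma$. For a nontrivial BA $\B$, the group $\Gamma$ acts freely on the set $\mathrm{Emb}(\D,\B)$ of embeddings by $e\gamma=e\circ\tilde\gamma$. Let $Y(\B)$ be the set of functions $\mathrm{Emb}(\D,\B)\to S$ that are constant on no orbit. By assumption, $Y(\B)\neq\varnothing$. For an embedding $j\colon\B\to\B'$, the map $e\mapsto j\circ e$ carries orbits onto orbits. So we obtain a functor by setting $Y(j)(c)(e)=c(j\circ e)$.

Apply part 2 to $X_Y$ and $\mathcal{S}=\{\two,\four,\D\}$. Lemma \ref{DecorLem} gives a $c\in Y(\D)$ with $Y(\tilde\gamma)(c)=c$ for every $\gamma$. Evaluating at the identity map gives $c(\tilde\gamma)=c(\mathrm{id})$. So $c$ is constant on the orbit of $\mathrm{id}$, a contradiction.
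\end{proof}

\section{A model of the orbit principle}\label{ModelSection}

It remains to show that MO is consistent.

\begin{theorem}\label{ModelThm} Let $V$ be a countable model of $\mathrm{ZFC}+V{=}L$, and let $\kappa$ be an infinite cardinal of $V$. Some class-generic extension of $V$ has an inner model of $\mathrm{ZF}+\mathrm{DC}_\kappa+\mathrm{MO}$. In particular, if $\mathrm{ZF}$ is consistent, so is $\mathrm{ZF}+\mathrm{DC}+\mathrm{MO}$.
\end{theorem}

The difficulty is that MO must hold for groups that exist only in the final model. We handle them by letting the group at stage $\lambda$ be freely generated by codes for all sets definable from the earlier stages. These codes can be indexed in the ground model, so the forcing is an ordinary product.

\subsection{The construction}

Work in $V$. Let $\Lambda$ be the class of regular cardinals above $\kappa$. For a set or class $K$, let $\Seq(K)$ consist of the partial functions from $\kappa$ to $K$. By recursion on $\lambda\in\Lambda$, define:
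\begin{align*}
K_{<\lambda}&=\textstyle\bigcup\{K_\mu\mid\mu\in\Lambda,\ \mu<\lambda\}, & J_\lambda&=\lambda\times\Seq(K_{<\lambda}),\\
\Gamma_\lambda&=\mbox{the free group on }J_\lambda, & T_\lambda&=\{\lambda\}\times\lambda\times\Gamma_\lambda,\\
K_\lambda&=T_\lambda\times\lambda.
\end{align*}
The group $\Gamma_\lambda$ acts freely on $T_\lambda$ by $(\lambda,i,g)g'=(\lambda,i,gg')$, with one orbit for each $i<\lambda$. By GCH, $\lambda^\kappa=\lambda$, so inductively $|K_\lambda|=\lambda$. Let $K=\bigcup_\lambda K_\lambda$. We say that the members of $K_\lambda$ have \textit{stage} $\lambda$.

A condition in $\PP$ is a set-sized partial function $p$ from $\bigcup_\lambda(K_\lambda\times\lambda)$ to $\{0,1\}$ such that, for each $\lambda\in\Lambda$, fewer than $\lambda$ pairs $(k,\eta)\in\mathrm{dom}(p)$ have $k$ of stage at most $\lambda$. Conditions are ordered by extension. Let $\mathrm{supp}(p)$ be the set of $k$ occurring in $\mathrm{dom}(p)$, and let $\PP_{<\lambda}$ be the set of $p$ with $\mathrm{supp}(p)\subseteq K_{<\lambda}$.

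Up to isomorphism, $\PP$ is the Easton product adding a Cohen subset to each $\lambda\in\Lambda$. It is closed under unions of chains of length at most $\kappa$. Let $G$ be generic, $G_{<\lambda}=G\cap\PP_{<\lambda}$, and $W=V[G]$. We use the following standard facts (\cite{Easton}; see \cite[Ch.~15]{JechST}):
\begin{enumerate}
\item[(E1)] $(W,\in,G)$ satisfies ZFC, with $G$ allowed in the axiom schemes;
\item[(E2)] each member of $W$ lies in the set-generic extension $V[G_{<\lambda}]$ for all large $\lambda$;
\item[(E3)] each function in $W$ from $\kappa$ to $V$ belongs to $V$.
\end{enumerate}

We use a bar for the generic object with a given index. For $k\in K_\lambda$, $t\in T_\lambda$, $r\in\Seq(K)^V$, and $j=(\xi,r)\in J_\lambda$, let
\begin{align*}
\bar k&=\{\eta<\lambda\mid p(k,\eta)=1\mbox{ for some }p\in G\}, & \bar t&=\{\overline{(t,\nu)}\mid\nu<\lambda\},\\
\bar r&=\mbox{the function }\alpha\mapsto\overline{r(\alpha)}, & \bar\jmath&=(\xi,\bar r).
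\end{align*}
By genericity, the sets $\bar k$ are pairwise distinct, so each of these assignments is injective. Write $\bar K$, $\bar K_{<\lambda}$, $\bar T_\lambda$, and $\bar J_\lambda$ for their images. By (E3), every member of $\Seq(\bar K)$ in $W$ has the form $\bar r$, and $\bar J_\lambda=\lambda\times\Seq(\bar K_{<\lambda})$ in $W$. The free group $\bar\Gamma_\lambda$ on $\bar J_\lambda$ acts freely on $\bar T_\lambda$ by $\bar t\,\bar\jmath=\overline{tj}$. We record these actions in the class
\[\mathcal{A}=\{(\lambda,\bar t,\bar\jmath,\overline{tj})\mid\lambda\in\Lambda,\ t\in T_\lambda,\ j\in J_\lambda\}.\]
From $\mathcal{A}$ one can define $\bar T_\lambda$, $\bar J_\lambda$, the actions, and $\bar K$.

Call a set \textit{$\mathcal{A}$-definable} if it is definable in $(W,\in,\mathcal{A})$ from ordinals and a member of $\Seq(\bar K)$. Write $W_\beta$ for the set of members of $W$ of rank less than $\beta$. By (E1) and reflection, the $\mathcal{A}$-definable sets are exactly the sets
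\[\Phi(\xi,s)=\{z\in W_\beta\mid(W_\beta,\in,\mathcal{A}\cap W_\beta)\models\varphi(z,\zeta,s)\},\]
where $s\in\Seq(\bar K)$ and the ordinal $\xi$ codes, in a fixed absolute way, ordinals $\beta,\zeta$ and a formula $\varphi$. (The value is $\varnothing$ if $\zeta$ or $s$ is not in $W_\beta$.) The class function $\Phi$ is definable in $(W,\in,\mathcal{A})$. Using a pairing function on $\kappa$, any $\kappa$ members of $\Seq(\bar K)$ can be merged into one. In particular, a set definable in $(W,\in,\mathcal{A})$ from finitely many $\mathcal{A}$-definable parameters is $\mathcal{A}$-definable. Let $M$ be the class of hereditarily $\mathcal{A}$-definable sets.

\begin{lemma}\label{InnerLem}$\,$
\begin{enumerate}
\item $M$ is an inner model of $\mathrm{ZF}+\mathrm{DC}_\kappa$.
\item $M$ contains $\bar T_\lambda$, $\bar J_\lambda$, $\bar\Gamma_\lambda$, and the action of $\bar\Gamma_\lambda$ on $\bar T_\lambda$, for each $\lambda\in\Lambda$.
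\item If $\Gamma\in M$ is a group, then for all large $\lambda$, $M$ contains a homomorphism of $\bar\Gamma_\lambda$ onto $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof} For part 1, $M$ is transitive, contains the ordinals, and is closed under the G\"odel operations. Each $M\cap W_\beta$ is $\mathcal{A}$-definable and so belongs to $M$. Hence $M\models\mathrm{ZF}$ \cite[Thm.~13.9]{JechST}. Let $(z_\alpha)_{\alpha<\kappa}\in W$ be a sequence of members of $M$. Choose in $W$ pairs with $z_\alpha=\Phi(\xi_\alpha,s_\alpha)$. By (E3), $(\xi_\alpha)_{\alpha<\kappa}$ lies in $V=L^W$, so it is ordinal definable. Merging the $s_\alpha$ shows that $(z_\alpha)_{\alpha<\kappa}\in M$. Thus $M$ is closed under $\kappa$-sequences in $W$, and it inherits $\mathrm{DC}_\kappa$ from $W$.

For part 2, each $\bar k$ is a set of ordinals definable from a member of $\Seq(\bar K)$, so $\bar k\in M$. Likewise $\Seq(\bar K)\subseteq M$. Each $\bar t\in\bar T_\lambda$ is the only member of $\bar T_\lambda$ containing $\overline{(t,0)}$, so $\bar t\in M$. The listed objects are built from these and are definable from $\mathcal{A}$ and $\lambda$.

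For part 3, each element of $\Gamma$ is $\Phi(\xi,s)$ for some $\xi$ and $s$. By Collection in $(W,\in,\mathcal{A})$, for all large $\lambda$ each element has such a pair $(\xi,s)$ in $\bar J_\lambda$. Send $(\xi,s)\in\bar J_\lambda$ to $\Phi(\xi,s)$ if this lies in $\Gamma$, and to the identity otherwise. This surjection is definable in $(W,\in,\mathcal{A})$ from $\lambda$ and $\Gamma$, so it belongs to $M$. It extends to the required homomorphism.
\end{proof}

\subsection{The symmetry argument}

\begin{lemma}\label{SymLem} Let $\lambda\in\Lambda$ and $S\in V[G_{<\lambda}]$. Every function $c\colon\bar T_\lambda\to S$ in $M$ is constant on some orbit of $\bar\Gamma_\lambda$.
\end{lemma}

\begin{proof} Write $c=\Phi(\xi,\bar s)$ with $s\in\Seq(K)^V$. In $V$, let $E\subseteq K$ be the least set that includes $\mathrm{ran}(s)$ and has the following property: if $((\mu,i,g),\nu)\in E$, and $(\zeta,r)\in J_\mu$ or its inverse occurs in the reduced word $g$, then $\mathrm{ran}(r)\subseteq E$. Then $|E|\leq\kappa<\lambda$. So there is an $i_0<\lambda$ such that $E$ has no member of the form $((\lambda,i_0,g),\nu)$. We show that $c$ is constant on the orbit with index $i_0$.

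Suppose not. Then there is a $\gamma\in\Gamma_\lambda$ such that, for $t_0=(\lambda,i_0,1)$ and $t_1=(\lambda,i_0,\gamma)$, the values $u_0=c(\bar t_0)$ and $u_1=c(\bar t_1)$ differ. As members of $S$, they have $\PP_{<\lambda}$-names $\dot u_0$ and $\dot u_1$.

Let $\beta$ be the rank bound coded by $\xi$. By (E2), choose $\delta\in\Lambda$ above $\beta$ and $\lambda$ with $E\subseteq K_{<\delta}$ and $W_\beta\in V[G_{<\delta}]$. Then $\Phi(\xi,\bar s)$ is computed correctly in $V[G_{<\delta}]$ from the part of $\mathcal{A}$ with first coordinate below $\delta$. Let $\dot{\mathcal{A}}$ be the canonical $\PP_{<\delta}$-name for that part, and similarly let $\dot k,\dot t,\dot r$ be the canonical names for $\bar k,\bar t,\bar r$. Let $\dot c$ abbreviate ``$\Phi(\xi,\dot s)$ as computed from $\dot{\mathcal{A}}$.'' Some $p\in\PP_{<\delta}$ forces
\begin{equation}\label{ForceEq}\dot c\mbox{ is a function},\qquad\dot c(\dot t_0)=\dot u_0,\qquad\dot c(\dot t_1)=\dot u_1,\qquad\dot u_0\neq\dot u_1.\end{equation}

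Working in $V$, we define permutations $\tau$ of $T_\mu$ and $\pi$ of $K_\mu$ by recursion on $\mu\in\Lambda\cap\delta$. Once $\pi$ is defined on $K_{<\mu}$, it permutes $J_\mu$ by $(\zeta,r)\mapsto(\zeta,\pi\circ r)$. Let $\pi^*$ be the resulting automorphism of $\Gamma_\mu$. For $\mu<\lambda$, both $\tau$ and $\pi$ are the identity. For $\mu\geq\lambda$, let
\[\tau(\mu,i,g)=\begin{cases}(\lambda,i_0,\gamma g)&\mbox{if $\mu=\lambda$ and $i=i_0$,}\\(\mu,i,\pi^*(g))&\mbox{otherwise.}\end{cases}\]
Note that $\pi^*$ is the identity when $\mu\leq\lambda$. To define $\pi$ on $K_\mu$ for $\mu\geq\lambda$, let
\[N_\mu=\{\nu<\mu\mid(t,\nu)\in\mathrm{supp}(p)\cup E\mbox{ for some }t\in T_\mu\}.\]
Since $|N_\mu|<\mu$, we may fix an injection $\iota_\mu\colon N_\mu\to\mu\setminus N_\mu$. For $t\in T_\mu$, let $\sigma_t$ be the permutation of $\mu$ that exchanges $\nu$ with $\iota_\mu(\nu)$ whenever $\nu\in N_\mu$ and $(t,\nu)\notin E$, and fixes everything else. Set
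\[\pi(t,\nu)=(\tau(t),\sigma_t(\nu)).\]
Then $\pi$ acts as an automorphism of $\PP_{<\delta}$ by $(\pi q)(\pi k,\eta)=q(k,\eta)$. It has the following four properties.

(a) \textit{$\pi$ fixes $\dot{\mathcal{A}}$.} The automorphism sends the canonical names with indices $k$, $t$, and $j$ to those with indices $\pi k$, $\tau(t)$, and $\pi^*(j)$. In each case of the definition, $\tau(tj)=\tau(t)\pi^*(j)$. So $\pi$ permutes the canonical names of the members of $\dot{\mathcal{A}}$.

(b) \textit{$\pi$ fixes $E$ pointwise, and hence fixes $\dot s$.} We argue by induction on the stage $\mu$, which we may assume is at least $\lambda$. Let $(t,\nu)\in E$ with $t=(\mu,i,g)$. Every letter of $g$ is built from members of $E$ of smaller stage, so $\pi^*(g)=g$. Also $(\mu,i)\neq(\lambda,i_0)$, so $\tau(t)=t$. Finally, $\nu\in N_\mu$ and $(t,\nu)\in E$, so $\sigma_t(\nu)=\nu$.

(c) \textit{$\pi$ fixes $\dot u_0$ and sends $\dot t_0$ to $\dot t_1$.} This holds because $\pi$ is the identity on $\PP_{<\lambda}$ and $\tau(t_0)=t_1$.

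(d) \textit{$p$ and $\pi p$ are compatible.} Let $k=(t,\nu)\in\mathrm{supp}(p)$ have stage $\mu$. If $\mu<\lambda$ or $k\in E$, then $\pi k=k$. Otherwise $\pi k=(\tau(t),\iota_\mu(\nu))$, which is not in $\mathrm{supp}(p)$ because $\iota_\mu(\nu)\notin N_\mu$. So $p$ and $\pi p$ agree on their common domain, and their union is a condition.

By (\ref{ForceEq}), (a)--(c), and the symmetry lemma for set forcing, $\pi p$ forces $\dot c(\dot t_1)=\dot u_0$. But $p$ forces $\dot c(\dot t_1)\neq\dot u_0$. This contradicts (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ModelThm}] By Lemma \ref{InnerLem}.1, it remains to verify MO in $M$. Let $\Gamma,S\in M$, with $\Gamma$ a group. By (E2) and Lemma \ref{InnerLem}.3, choose $\lambda$ such that $S\in V[G_{<\lambda}]$ and $M$ contains a homomorphism of $\bar\Gamma_\lambda$ onto $\Gamma$. Let $H$ be its kernel, and let $T\in M$ be the set of $H$-orbits in $\bar T_\lambda$. Since $\bar\Gamma_\lambda$ acts freely on $\bar T_\lambda$, the quotient $\bar\Gamma_\lambda/H\cong\Gamma$ acts freely on $T$.

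Given $c\colon T\to S$ in $M$, compose it with the quotient map $\bar T_\lambda\to T$. By Lemma \ref{SymLem}, the composite is constant on some $\bar\Gamma_\lambda$-orbit. The image of this orbit is a $\Gamma$-orbit on which $c$ is constant.
\end{proof}

\section{Applications and limits}\label{AppSection}

\subsection{Choice-free dualities for BAs}

We can now state the optimality of Theorem \ref{BHThm} with no hypothesis on the dual category other than concreteness.

\begin{cor}\label{ProvCor} Assume that $\mathrm{ZF}$ is consistent. Suppose that $\mathrm{ZF}+\mathrm{DC}$ proves that a given formula defines a concrete dual $X$ of BAs. Then $\mathrm{ZF}+\mathrm{DC}$ proves neither of the following:
\begin{enumerate}
\item there is a BA $\A$ such that $UV(\A)$ does not inject into $X(\A)$;
\item there is an $n$ such that $X(\B_n)$ has fewer than $2^n-1$ elements.
\end{enumerate}
If $X$ is provably a reduced representation, then $\mathrm{ZF}+\mathrm{DC}$ does not prove that some $\epsilon_\A$ omits a proper filter.
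\end{cor}

\begin{proof} By Theorem \ref{MinThm} and Corollary \ref{MOCor}, all of these statements are false in the model of Theorem \ref{ModelThm}. For part 2, note that $UV(\B_n)$ has $2^n-1$ elements.
\end{proof}

The bounds are attained by $UV$. They also apply, at Boolean algebras, to any concrete duality for a category that includes the category of BAs, such as lattices, Heyting algebras, or ortholattices. One simply restricts the functor.

\subsection{Distributive lattices}\label{DLSection}

For DLs there are two evident candidates for a least dual: the proper filters and the proper ideals. Both are concrete duals in ZF. For if $h(a)\not\leq h'(a)$, then the filter generated by $h(a)$ has different preimages under $h$ and $h'$, and dually for ideals.

\begin{theorem}\label{DLThm} Assume MO, and let $X$ be a concrete dual of DLs. Then at least one of the following holds:
\begin{enumerate}
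\item for every DL $\LL$, the set of proper filters of $\LL$ injects into $X(\LL)$;
\item for every DL $\LL$, the set of proper ideals of $\LL$ injects into $X(\LL)$.
\end{enumerate}
In particular, $X(\LL)$ has at least $|\LL|-1$ elements for every finite DL $\LL$.
\end{theorem}

\begin{proof} Suppose part 1 fails at $\LL_1$ and part 2 fails at $\LL_2$. Take $\theta$ from Lemma \ref{KeyLem} for $\mathcal{S}=\{\E,\LL_1,\LL_2\}$. Here $\E$ is the chain $0<\x<1$, and $\Con(\E)$ consists of $\rho_0$, $\rho_1$, and the identity congruence $\Delta$. Since $\theta_\E(\rho_0)\neq\theta_\E(\rho_1)$, the point $\theta_\E(\Delta)$ differs from at least one of them.

Suppose it differs from $\theta_\E(\rho_1)$. Then $\rho_1$ is the only preimage of $\theta_\E(\rho_1)$. For $\rho\in\Con(\LL_1)$ and $a\in\LL_1$, we have $a\mathrel{\rho}1$ iff the inverse image of $\rho$ under $f_a$ is $\rho_1$. By naturality, this holds iff $X(f_a)(\theta_{\LL_1}(\rho))=\theta_\E(\rho_1)$. Thus $\theta_{\LL_1}(\rho)$ determines the $\rho$-class of $1$. Each proper filter $F$ is the class of $1$ for the congruence $\rho_F\in\Con(\LL_1)$ that relates $a$ and $b$ iff $a\wedge d=b\wedge d$ for some $d\in F$. So $F\mapsto\theta_{\LL_1}(\rho_F)$ is injective, contrary to the choice of $\LL_1$. If instead $\theta_\E(\Delta)\neq\theta_\E(\rho_0)$, the order-dual argument contradicts the choice of $\LL_2$.

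Finally, a finite DL $\LL$ has exactly $|\LL|-1$ proper filters and as many proper ideals.
\end{proof}

As in Corollary \ref{ProvCor}, it follows that $|\LL|-1$ is the optimal size of a choice-free concrete dual at a finite DL $\LL$. The filter space of \cite{MJ}, which includes the improper filter, exceeds this by one point.

\subsection{The restriction to sets of algebras}

Theorem \ref{MinThm} provides a natural embedding on each set of algebras. We show that in no model of ZF can one always find a single embedding for the whole category. The obstruction is a definable tree of height $\mathrm{Ord}$ with no definable branch. Enayat and Hamkins \cite{EH} proved in ZFC that such a tree exists (see also \cite{Enayat} for related results on extensions of models of ZF). The idea is theirs, and we give a version of the argument that uses no choice.

\begin{prop}\label{GlobalProp} There is a concrete dual $X$ of BAs, defined without parameters, such that no class of maps $UV(\A)\to X(\A)$ is natural on all BAs.
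\end{prop}

\begin{proof} Let $\mathcal{L}_\alpha$ be the set of formulas built from $\in$, a binary symbol $\prec$, and constants for the members of $V_\alpha$. Interpret $v\prec w$ as ``$v$ has smaller rank than $w$.'' Let $Y_\alpha$ be the nonempty set of all $\mathcal{L}_\alpha$-theories of structures $V_{\delta+1}$ with $\delta\geq\alpha$. For a nontrivial BA $\B$, let $Y(\B)=Y_{\aleph(\B)}$, where $\aleph(\B)$ is the least ordinal that does not inject into $\B$. Let embeddings act by restricting theories, and take $X=X_Y$.

Suppose there is a natural family on all BAs. Apply Lemma \ref{DecorLem} to the free BAs on the ordinals, which form a chain under embeddings. The union of the resulting theories is a class $U$ of sentences with $U\cap\mathcal{L}_\alpha\in Y_\alpha$ for every $\alpha$. Say that $\delta$ \textit{realizes} $\alpha$ if $\delta\geq\alpha$ and $U\cap\mathcal{L}_\alpha$ is the $\mathcal{L}_\alpha$-theory of $V_{\delta+1}$.

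Call $\psi(v)$ \textit{remote} if $\exists v\,\psi(v)\in U$ but $\psi(a)\notin U$ for every set $a$. The formula saying that $v$ has maximal rank is remote. Write $\psi\lhd\chi$ if $U$ contains $\exists v(\psi(v)\wedge\forall w(\chi(w)\to v\prec w))$. For remote $\psi,\chi\in\mathcal{L}_\alpha$ and $\delta$ realizing $\alpha$, this says that the least rank of a solution in $V_{\delta+1}$ is smaller for $\psi$ than for $\chi$. In particular, the remote formulas of each $\mathcal{L}_\alpha$ have a least member in this preorder.

We claim that some remote $\chi$ has no remote $\psi\lhd\chi$. Otherwise, let $\alpha_0=0$, and let $\alpha_{n+1}$ be least such that $\mathcal{L}_{\alpha_{n+1}}$ has a remote formula that is $\lhd$-below every remote formula of $\mathcal{L}_{\alpha_n}$. Let $\delta$ realize $\sup_n\alpha_n$. The least rank of a solution in $V_{\delta+1}$ to a remote formula of $\mathcal{L}_{\alpha_n}$ then decreases strictly with $n$, which is impossible.

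Fix such a $\chi$, and let $\ell(v)$ be $\forall w(\chi(w)\to v\prec w)$. For every set $a$, we have $\ell(a)\in U$. Indeed, if $a\in V_\alpha$, $\chi\in\mathcal{L}_\alpha$, and $\delta$ realizes $\alpha$, then no solution of $\chi$ in $V_{\delta+1}$ lies in $V_\alpha$. Write $\varphi^\ell$ for the relativization of $\varphi$ to $\ell$, and consider the class of sentences $\varphi$ with $\varphi^\ell\in U$. It is correct on atomic sentences and respects the Boolean connectives. If it contains $\varphi(a)$, then it contains $\exists v\,\varphi(v)$, since $\ell(a)\in U$. Conversely, suppose it contains $\exists v\,\varphi(v)$, and let $\psi(v)$ be $\ell(v)\wedge\varphi^\ell(v)$. Then $\psi\lhd\chi$, so $\psi$ is not remote, and the class contains $\varphi(a)$ for some $a$. We have thus defined a truth predicate for the universe, with constants for all sets, contradicting Tarski's theorem.
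\end{proof}

For reduced representations this obstruction does not arise, since Corollaries \ref{UniqueCor} and \ref{MOCor} give a single isomorphism for all algebras.

\section{Conclusion}\label{Conclusion}

We have shown that the duality of Bezhanishvili and Holliday is optimal among choice-free dualities. Among compact reduced representations, it is unique exactly when BPI fails. Among arbitrary concrete duals, it is least, on every set of algebras, exactly when MO holds, and MO is consistent with $\mathrm{ZF}+\mathrm{DC}$. Propositions \ref{SVCProp} and \ref{GlobalProp} show that compactness cannot be removed from the first statement and that the restriction to sets cannot be removed from the second.

Our lower bounds concern dualities whose morphisms are functions between sets of points. They say nothing against point-free dualities, such as the duality with Stone locales. They also leave open the size of the least choice-free duals of non-Boolean Heyting algebras, modal algebras, and ortholattices. The proof of Lemma \ref{KeyLem} depends on the variety only through amalgamation along forests, so it may be a useful starting point for those cases.

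\begin{thebibliography}{99}

\bibitem{BH} N.~Bezhanishvili and W.~H.~Holliday, \textit{Choice-free Stone duality}, The Journal of Symbolic Logic 85 (2020), 109--148. arXiv:2112.06859.

\bibitem{Blass79} A.~Blass, \textit{Injectivity, projectivity, and the axiom of choice}, Transactions of the American Mathematical Society 255 (1979), 31--59.

\bibitem{Blass83} A.~Blass, \textit{Cohomology detects failures of the axiom of choice}, Transactions of the American Mathematical Society 279 (1983), 257--269.

\bibitem{Easton} W.~B.~Easton, \textit{Powers of regular cardinals}, Annals of Mathematical Logic 1 (1970), 139--178.

\bibitem{Enayat} A.~Enayat, \textit{Models of set theory: extensions and dead-ends}, arXiv:2406.14790.

\bibitem{EH} A.~Enayat and J.~D.~Hamkins, \textit{ZFC proves that the class of ordinals is not weakly compact for definable classes}, The Journal of Symbolic Logic 83 (2018), 146--164.

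\bibitem{Hartonas} C.~Hartonas, \textit{Choice-free topological duality for implicative lattices and Heyting algebras}, Algebra Universalis 85 (2024).

\bibitem{JechAC} T.~Jech, \textit{The Axiom of Choice}, North-Holland, 1973.

\bibitem{JechST} T.~Jech, \textit{Set Theory}, third edition, Springer, 2003.

\bibitem{Karagila} A.~Karagila, \textit{Iterated failures of choice}, arXiv:1911.09285.

\bibitem{LSSTZ} A.~Li, I.~Shah, M.~Snodgrass, R.~Thornton, and R.~Zhou, \textit{Compactness principles for CSPs and the axiom of choice}, arXiv:2609.33873.

\bibitem{Massas} G.~Massas, \textit{Choice-free de Vries duality}, arXiv:2203.09667.

\bibitem{McDonald} J.~McDonald, \textit{Monadic and cylindric expansions of bounded implication algebras}, arXiv:2606.03400.

\bibitem{MY} J.~McDonald and K.~Yamamoto, \textit{Choice-free duality for orthocomplemented lattices by means of spectral spaces}, Algebra Universalis 83 (2022).

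\bibitem{MJ} M.~A.~Moshier and P.~Jipsen, \textit{Topological duality and lattice expansions, I: A topological construction of canonical extensions}, Algebra Universalis 71 (2014), 109--126.

\bibitem{RTW} D.~Rorabaugh, C.~Tardif, and D.~Wehlau, \textit{Logical compactness and constraint satisfaction problems}, arXiv:1609.05221.

\bibitem{Stone} M.~H.~Stone, \textit{The theory of representations for Boolean algebras}, Transactions of the American Mathematical Society 40 (1936), 37--111.

\bibitem{Tardif} C.~Tardif, \textit{Constraint satisfaction problems, compactness and non-measurable sets}, arXiv:2508.14838.

\end{thebibliography}

\end{document}
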